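# Measuring the Weak Phase in $D^\pm\to K_SX^\pm$ and $D^\pm\to K_SK_SK^\pm$ without Hadronic Input or a Normalization Mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct CP asymmetry in charged $D$ decays to neutral kaons is a weak phase multiplied by an unknown hadronic factor. It is observed on top of production, detection and kaon-induced asymmetries. We show that the hadronic factor and all three backgrounds can be eliminated within a single three-body mode. Two moments of the charge asymmetry in the kaon decay time obey a straight-line law across the Dalitz plot. Its slope is the weak phase $W$ and its intercept is the normalization. The law holds for arbitrary strong amplitudes and for one or two neutral kaons, up to third-order terms which we bound. Coherent regeneration in unknown layers of material can also be eliminated. We give an estimator of $W$ that attains the Cramér–Rao bound, and a test for general new physics. The standard model gives $W=-(1.0\pm0.1)\times10^{-3}$, about 1.7 times the value in current use, because the phase of the $K\to\pi\pi$ amplitude contributes.

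---

The Cabibbo-favored and doubly-Cabibbo-suppressed charm amplitudes have almost no relative weak phase in the standard model, so their interference is a sensitive place to look for a new one. Bigi and Yamamoto [1] observed that they interfere when a neutral kaon is seen as a $K_S$. Lipkin [2] proposed a search for a charge asymmetry in

$$D^\pm\to K_SX^\pm, \tag{1a}$$
$$D^\pm\to K_SK_SK^\pm . \tag{1b}$$

He found that a new amplitude $A_{np}$, with strong and weak phases $S_{np}$ and $W_{np}$ relative to the favored amplitude $A_f$, gives

$$\frac{N^--N^+}{N^-+N^+}\approx 2\,\frac{A_{np}}{A_f}\sin S_{np}\sin W_{np}. \tag{2}$$

This is a product of unknown factors. The relative normalization of $N^+$ and $N^-$ must in general come from another mode.

Later work identified further asymmetries from kaon mixing [3,4] and from detector material [5]. Yu, Wang and Li [6] found one more, which combines kaon CP violation with the unknown charm strong phase. Lai and Wang [7] extrapolate to zero kaon decay time to isolate the direct asymmetry, which still contains the hadronic factor. Pakhlov and Popov [8] showed that the decay-time distribution measures the strong phase, assuming no direct CP violation. LHCb [9] recently fitted the hadronic parameters of $D^+\to K_S\pi^+$, using a material map and a second decay mode, with the weak phase fixed to its CKM value.

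Here the weak phase itself is determined. The kaon adds a known, time-dependent phase to it, and the response of the asymmetry to the known phase calibrates the response to the unknown one. At each point of phase space we construct two decay-time moments $I$ and $Q$ of the charge asymmetry, and show that

$$I=n+W\,Q . \tag{3}$$

Here $W$ is the weak phase and $n$ is the production and detection asymmetry. We take $X^\pm=\pi^\pm\pi^0$ or $\pi^\pm\eta$, and $K_S$ means a neutral kaon seen in $\pi^+\pi^-$. The result goes beyond eq. (2) and the later work in several ways.

1. No strong phase, amplitude ratio or Dalitz model is needed.

2. No control mode or efficiency model is needed. At fixed momenta of the $D$ and of the single charged track, $n$ is constant while one Dalitz variable is still free. The variation of $Q$ along this variable gives both $W$ and $n$.

3. Regeneration in layers of unknown composition can be removed, provided some kaons decay before the first layer.

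4. The statistical error is the smallest possible when the hadronic amplitudes and the normalization are unknown.

5. New physics that changes only the relative phase of the standard model amplitudes changes the slope. More general new physics moves the points off the line.

6. The two-kaon mode (1b) obeys the same law with the same $W$.

We begin the derivation with its two assumptions. Let $\Omega$ denote the laboratory momenta of all particles at the $D$ vertex, and $\Omega_0$ those of the $D$ and the charged track alone. Label the neutral kaons by $j$, with proper decay times $t_j$.

The first assumption is that there is one relative weak phase $\phi$. The $D^+$ has amplitude $a$ to produce only $\bar K^0$'s, and amplitude $e^{i\phi}b_j$ for kaon $j$ to be a $K^0$ instead. The conjugate $D^-$ amplitudes are $a$ and $e^{-i\phi}b_j$, with $CP|K^0\rangle=|\bar K^0\rangle$. This holds in the standard model and is relaxed below. The quantities $a$ and $b_j$ are arbitrary complex functions of the Dalitz variables. Since three-body amplitudes of spinless particles depend only on invariant masses, the two charges can be compared at the same $\Omega$.

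The second assumption is that the yields have the form

$$N^\pm(\Omega,t)=|C^\pm(\Omega_0)|^2\,E(\Omega,t)\,|A^\pm(\Omega,t)|^2,\qquad n\equiv\ln|C^-/C^+| . \tag{4}$$

The factors $C^\pm$ and the charge-blind efficiency $E$ are unknown. The different interactions of $K^0$ and $\bar K^0$ are included in $A^\pm$.

Let $u(t)$ and $v(t)$ be the amplitudes for an initial $K^0$ and $\bar K^0$ to travel through the apparatus and decay to $\pi^+\pi^-$ at time $t$. Define the rephasing-invariant phase $W$ and real functions $x(t)$, $y(t)$ by

$$W=\phi+\arg\frac{u(0)}{v(0)},\qquad e^{i\phi}\frac{u}{v}=e^{\omega},\qquad \omega=x+i(y+W),\qquad y(0)=0 . \tag{5}$$

The sign of the $b_j$ is chosen so that $W$ is near zero. The full amplitudes are then

$$A^+=\Big(\prod_jv_j\Big)\Big[a+\sum_jb_je^{\omega_j}\Big],\qquad A^-=\Big(\prod_ju_j\Big)\Big[a+\sum_jb_je^{-\omega_j}\Big]. \tag{6}$$

Thus $W$ enters only in the combinations $y_j+W$.

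In vacuum, $|K_{S,L}\rangle=p|K^0\rangle\pm q|\bar K^0\rangle$ gives $u/v=(q/p)(1+z)/(1-z)$, where

$$z(t)=\eta_{+-}\,e^{(\Delta\Gamma/2-i\Delta m)t},\qquad \Delta\Gamma=\Gamma_S-\Gamma_L,\qquad \Delta m=m_L-m_S .$$

Since $\ln|u(0)/v(0)|=2\,{\rm Re}\,\epsilon'$, we have

$$x+iy=2\,{\rm Re}\,\epsilon'+2\,{\rm artanh}\,z(t)-2\,{\rm artanh}\,\eta_{+-}. \tag{7}$$

Everything here is measured. We use $|\eta_{+-}|=2.232\times10^{-3}$, $\arg\eta_{+-}=43.5^\circ$ and $\Delta m\,\tau_S=0.474$ [10].

The efficiency cancels in $\ell\equiv\frac12\ln(N^-/N^+)$, which equals the charge asymmetry when that is small. Equations (4) and (6) give exactly

$$\ell=n+\sum_jx_j+{\rm Re}\,[\Phi(-1)-\Phi(1)], \tag{8}$$

where

$$\Phi(s)=\ln\psi(s),\qquad \psi(s)=1+\sum_j\beta_j(e^{s\omega_j}-1),\qquad \beta_j=\frac{b_j}{a+\sum_ib_i}.$$

The even terms in the Taylor series of $\Phi$ cancel in eq. (8), and $\Phi'(0)=\sum_j\beta_j\omega_j$. Hence

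$$\ell=n+\sum_j\big[P_j\,x_j+Q_j\,(y_j+W)\big]+R,\qquad P_j=1-2\,{\rm Re}\,\beta_j,\qquad Q_j=2\,{\rm Im}\,\beta_j . \tag{9}$$

For one kaon in vacuum, the terms in $x$, $y$ and $W$ reproduce the mixing, interference and direct asymmetries of refs. [6,7]. The last two have the same coefficient.

To bound the remainder, put $B=\sum_j|\beta_j|$ and $m=\max_j|\omega_j|$. Suppose that $m\le0.1$ and $Bm\le0.1$. The second condition excludes points close to a zero of the total decay amplitude. For $|s|\le1$ and $r\ge1$,

$$|\psi|\ge1-B(e^m-1)>0.894,\qquad |\psi^{(r)}|\le Bm^re^m,$$

so that $|\psi^{(r)}/\psi|\le1.24\,Bm^r$. Taylor's theorem gives $|R|\le\frac13\max|\Phi'''|$. Using $\Phi'''=\psi'''/\psi-3\psi'\psi''/\psi^2+2(\psi'/\psi)^3$, we find

$$|R|\le\tfrac12B(1+2B)^2m^3 . \tag{10}$$

We drop $R$ for now and return to its effect on $W$ below.

The simplest determination of $W$ uses one kaon and two decay times. Neglecting $\epsilon'$, the function $x$ vanishes at $t=0$ and again at $t_*=4.8\,\tau_S$, where $y_*=-0.051$. At $t_*$ the kaon therefore supplies a pure phase of known size. If $\delta$ denotes the difference between two Dalitz points with the same $\Omega_0$, eq. (9) gives

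$$W=y_*\,\frac{\delta\ell(0)}{\delta\ell(t_*)-\delta\ell(0)} . \tag{11}$$

To use all events, let $\langle\cdot\rangle$ be the average over decay times at fixed $\Omega$, taken in the accepted sample with both charges summed. Let $\langle\!\langle\cdot\rangle\!\rangle$ include the average over $\Omega$. The curve (7) is a spiral, so the functions $1,x_j,y_j$ are linearly independent over any range of times. Their span therefore contains unique weights $f$ and $g$ such that, for every $j$,

$$\langle f\rangle=1,\qquad\langle fx_j\rangle=\langle fy_j\rangle=0, \tag{12a}$$
$$\langle gy_j\rangle=1,\qquad\langle g\rangle=\langle gx_j\rangle=0 . \tag{12b}$$

These weights depend only on kaon parameters and the observed time distribution. Applying them to eq. (9) gives

$$Q\equiv\langle g\ell\rangle=\sum_jQ_j,\qquad I\equiv\langle f\ell\rangle=n+W\sum_jQ_j ,$$

which is the law (3). Now choose any weight $h(\Omega)$ whose mean vanishes at each fixed $\Omega_0$. It removes $n$, leaving

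$$\boxed{\;W=\frac{\langle\!\langle hf\ell\rangle\!\rangle}{\langle\!\langle hg\ell\rangle\!\rangle}\;} \tag{13}$$

whenever $\langle\!\langle hQ\rangle\!\rangle\neq0$. To first order in $\ell$, the numerator and denominator are event averages of $hf$ and $hg$, counted positive for $D^-$ and negative for $D^+$. An amplitude model may be used to choose $h$. A wrong model increases the error but does not change the ratio (13).

The method requires $Q$ to vary at fixed $\Omega_0$. In $D^+\to K_S\pi^+\pi^0$ the free variable is the $K_S\pi^+$ mass. The suppressed amplitude resonates in this variable at the $K^*(892)^+$, while the favored $\bar K^0\pi^+$ channel is exotic. A large variation is therefore expected, for the reason given by Lipkin [2], and the denominator of eq. (13) measures it. In the two-body mode $K_S\pi^\pm$ no variable is free. There eq. (3) still removes the hadronic factor, but $n$ must be supplied.

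Material is included next. Equations (8) and (9) hold for any coherent propagation, so a known material only changes $x$ and $y$. Suppose instead that the kaon crosses unknown layers separated by empty gaps.

Forward scattering adds ${\rm diag}(\chi,\bar\chi)$ to the Hamiltonian in the $K^0,\bar K^0$ basis [11]. The mean of $\chi$ and $\bar\chi$ cancels in $u/v$. Their difference multiplies the strangeness operator, which exactly interchanges $K_S$ and $K_L$. Let $M_{ik}$ be the amplitude for $K_k\to K_i$ through the layers already crossed, with the vacuum evolution and the mean potential factored out. It is constant within a gap. Each order in $\chi-\bar\chi$ interchanges $S$ and $L$, so

$$M_{SS},\,M_{LL}=1+O(\rho^2),\qquad M_{SL},\,M_{LS}=O(\rho),\qquad \rho=\tfrac12\int|\chi-\bar\chi|\,e^{\Delta\Gamma t/2}\,dt .$$

Evolving $K^0\propto K_S+K_L$ and $\bar K^0\propto K_S-K_L$ gives, within a gap,

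$$\frac uv={\rm const}\times\frac{1+\gamma_+z}{1-\gamma_-z},\qquad \gamma_\pm=\frac{M_{LL}\pm M_{LS}}{M_{SS}\pm M_{SL}} . \tag{14}$$

Here $\gamma_++\gamma_-=2+O(\rho^2)$ and $\gamma_+-\gamma_-=O(\rho)$. Expanding the logarithm shows that $x+iy$ is the vacuum function (7) plus a complex constant, up to third-order terms $O(\rho^2z,\rho z^2)$.

The material thus adds to $\ell$ one unknown constant per kaon for each gap after the first. We add the indicator functions of these gaps to the span, and require $f$ and $g$ to be orthogonal to them as well. Equations (3) and (13) then hold with the vacuum $x$ and $y$.

Some information about the start of the path is unavoidable. A thin layer at the $D$ vertex with real $\chi-\bar\chi$ multiplies $u/v$ by a constant phase, which by eq. (5) cannot be distinguished from $W$.

We turn to the statistical error for $N$ events, working to leading order in the small asymmetries. A cell with $\delta N$ events measures $\ell$ with variance $1/\delta N$. The charge-summed counts carry no information on $W$, because $E$ is free.

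Change $W$ by a small amount $w$, and at the same time change $n$ by $-wc(\Omega_0)$, $P_j$ by $wp_j(\Omega)$ and $Q_j$ by $wq_j(\Omega)$. The Fisher information on $w$ is

$$N\,\Big\langle\!\Big\langle\Big[Q-c+\sum_jp_jx_j+\sum_jq_j(y_j+W)\Big]^2\Big\rangle\!\Big\rangle .$$

The Cramér–Rao bound on the variance is the inverse of its minimum over $c$, $p_j$ and $q_j$.

Let $e$ be the part of the constant function 1 that is orthogonal to all the $x_j$ and $y_j+W$, and put $F(\Omega)=\langle e^2\rangle=\langle e\rangle$. The minimum over $p_j$ and $q_j$ at fixed $\Omega$ is $F\,(Q-c)^2$. The best $c$ is then $\bar Q$, the $F$-weighted mean of $Q$ at fixed $\Omega_0$. Therefore

$$\sigma_W^{-2}\le N\,\langle\!\langle F\,(Q-\bar Q)^2\rangle\!\rangle . \tag{15}$$

Here $P_j$ and $Q_j$ are free at every $\Omega$. The bound is unchanged if they are restricted to functions of the Dalitz variables, provided $E$, $x$ and $y$ do not depend on the laboratory kinematics, since the minimizing variations then have that form.

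The estimator (13) attains this bound. By eqs. (12), $f-Wg$ has unit mean and is orthogonal to every $x_j$ and $y_j+W$. It therefore equals $e/F$, and its mean square is $1/F$. The fluctuation of the ratio (13) is that of $\langle\!\langle h(f-Wg)\ell\rangle\!\rangle/\langle\!\langle hQ\rangle\!\rangle$, so for large $N$

$$\sigma_W^2=\frac{\langle\!\langle h^2/F\rangle\!\rangle}{N\langle\!\langle hQ\rangle\!\rangle^2}. \tag{16}$$

The choice $h=F(Q-\bar Q)$ has zero mean at fixed $\Omega_0$ and gives equality in eq. (15).

With unknown material the same argument applies once the gap constants are included among the free parameters. For one kaon, the Cauchy–Schwarz inequality then limits $F$ to the fraction of accepted decays in the first gap.

For one kaon, $N\langle\!\langle Q^2\rangle\!\rangle$ is four times the yield of the suppressed amplitude alone, weighted by $\sin^2\arg\beta$. Lipkin's observation that the sensitivity does not depend on the size of the favored amplitude therefore survives. The cost of eliminating the unknowns is the factor $F$ and the subtraction of $\bar Q$.

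As an example, take one kaon in vacuum, small $W$, and uniform efficiency for $0<t<T$, with times in units of $\tau_S$. Neglect $\Gamma_L$, $\epsilon'$ and higher orders in $z$. Then

$$1/F=(1-e^{-T})\,(1,1,0)\,G^{-1}(1,1,0)^{\mathsf T},$$

where $G$ is the matrix of integrals over $[0,T]$ of products of $e^{-t/2}$, $\cos\Delta mt$ and $\sin\Delta mt$. This gives $F=1/9$ as $T\to0$, about $0.3$ for $T=3$, and $0.46$ for $T=5$. For $T=5$ the same integrals give $\langle g^2\rangle^{-1/2}=5.0\times10^{-3}$. Writing $\sigma_Q^2=\langle\!\langle(Q-\bar Q)^2\rangle\!\rangle$, we obtain

$$\sigma_W=\frac{1.5}{\sigma_Q\sqrt N},\qquad \frac{\text{denominator of (13)}}{\text{its error}}=5\times10^{-3}\,\sigma_Q\sqrt N . \tag{17}$$

For the illustrative value $\sigma_Q=0.1$, a sample of $10^8$ events establishes the denominator at five standard deviations and gives $\sigma_W=1.5\times10^{-3}$. By comparison, a phase obtained from the time dependence alone has a projected error of $5^\circ$, or $0.09$, with $4\times10^7$ events [8]. The gain arises because the small parameter $\eta_{+-}$ is needed here only for the calibration.

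The remainder $R$ shifts $W$ in this example by at most $\langle\!\langle R^2\rangle\!\rangle^{1/2}/(\sigma_Q\sqrt F)$, again by the Cauchy–Schwarz inequality. Use eq. (10) with $m\lesssim2|\eta_{+-}|(e^{t/2}+1)+|W|$. For $B\le0.1$ and $|W|\lesssim10^{-3}$ the shift is below $2\times10^{-5}$.

We now drop the first assumption and allow unrelated amplitudes $a^\pm$ and $b_j^\pm$ for the two charges, with the constant phases absorbed into $b_j^\pm$. Expanding the two logarithms separately in $x_j+iy_j$ gives

$$\ell=n+\Delta+\sum_j(P_jx_j+Q_jy_j)+\dots,\qquad \Delta=\ln\left|\frac{a^-+\sum_jb_j^-}{a^++\sum_jb_j^+}\right| , \tag{18}$$

with $P_j=1-{\rm Re}(\beta_j^++\beta_j^-)$ and $Q_j={\rm Im}(\beta_j^++\beta_j^-)$. The omitted second-order terms vanish when $\beta_j^+=\beta_j^-$, so they carry a factor of the direct CP violation as well as two powers of $x$ or $y$.

The same weight $f$ now gives $I=n+\Delta$. The excess $\Delta'=\Delta-W_{SM}Q$ over the standard model is the asymmetry (2). It is isolated by

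$$\langle\!\langle h(f-W_{SM}\,g)\ell\rangle\!\rangle=\langle\!\langle h\Delta'\rangle\!\rangle ,$$

whose variance is $\langle\!\langle h^2/F\rangle\!\rangle/N$. Maximizing over $h$ gives

$$\left(\frac{\rm Signal}{\rm Statistical\ error}\right)^2=N\,\langle\!\langle F\,(\Delta'-\bar\Delta')^2\rangle\!\rangle , \tag{19}$$

where the bar has the same meaning as before. Setting $F=1$ and omitting $\bar\Delta'$ recovers Lipkin's significance, which assumed a known normalization and no kaon-induced asymmetry. This test can be made before the denominator of eq. (13) is resolved. Any part of $\Delta'$ that depends only on $\Omega_0$ is indistinguishable from $n$.

It remains to evaluate $W_{SM}$. In the standard CKM convention,

$$\phi=\arg\left(-\frac{V_{cd}^*V_{us}}{V_{cs}^*V_{ud}}\right)=-(6.2\pm0.4)\times10^{-4}$$

[7,9]. Up to a sign this is the smallest of the four CKM phases of Aleksan, Kayser and London [12].

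In the same convention the $K^0\to\pi\pi$ amplitude is not real. Let $\xi_0={\rm Im}A_0/{\rm Re}A_0$ be the weak phase of its isospin-zero part. The isospin decomposition gives $\ln[u(0)/v(0)]=2i\xi_0+2\epsilon'$. The term in $\epsilon'$ is a few times $10^{-6}$, but the term in $\xi_0$ is not suppressed by the $\Delta I=1/2$ rule. The lattice result ${\rm Im}A_0=-6.98(0.62)(1.44)\times10^{-11}$ GeV [13] and the measured ${\rm Re}A_0=3.32\times10^{-7}$ GeV give $\xi_0=-(2.1\pm0.5)\times10^{-4}$. Hence

$$W_{SM}=\phi+2\xi_0=-(1.0\pm0.1)\times10^{-3}. \tag{20}$$

Kagan and Silvestrini [14] keep track of kaon decay phases in their treatment of $D^0$ mixing. The predictions of refs. [6,7] for the direct asymmetry in $D^+\to K_S\pi^+$ contain only $\phi$, and should be multiplied by about 1.7. The change is well below present experimental errors [9]. With $\phi$ taken from CKM fits, a measurement of $W$ determines $\xi_0$ itself, whereas $\epsilon'$ measures only a difference of kaon decay phases. By eq. (17), seeing $W_{SM}$ at three standard deviations requires $N\sigma_Q^2\approx2\times10^7$.

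The errors quoted here are those of an idealized experiment, and $\sigma_Q$ has not been measured. Backgrounds, incoherent kaon scattering [9], gas in the gaps, and any charge asymmetry that violates eq. (4) must be controlled separately.

The method has a counterpart in the model-independent determination of $\gamma$ from $B\to DK$ [15], where strong phases are also measured rather than calculated. It uses the familiar ideas of comparing Dalitz regions to cancel a normalization [16] and of optimal event weights [17]. In the $B$ decays the strong phases are usually taken from correlated charm pairs in a separate experiment. In the decays (1) the neutral kaon provides the calibration in the same events that carry the signal.
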